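\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}

\title{\textbf{Uniqueness of wavefronts at every Lewis number with application to Arrhenius flames and bacterial growth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study wavefronts of the system
\[n_t=n_{xx}-nf(b),\qquad b_t=D[b^kb_x]_x+nf(b),\]
with $D>0$ and $k\ge0$. For $k=0$ this is the thermo-diffusive model of a premixed flame, and $D$ is the Lewis number. Uniqueness of the flame speed is classical for $D\ge1$, while for $D<1$ it has remained open for the Arrhenius law. We prove uniqueness for every $D>0$ under either of two concavity conditions on $\ln f$, which cover the Arrhenius law in explicit parameter ranges. We also show that a restriction is needed: if the ignition temperature is very close to that of the fresh mixture, Arrhenius flames can have three different speeds. Without ignition temperature, the admissible speeds form a closed half-line, and for $k>0$ exactly one wavefront is sharp. In both settings the critical speed increases strictly with $D$. The proofs combine shooting, Pohozaev-type identities, and comparison for singular first-order systems.
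\end{abstract}

\section{Introduction and main results}

We consider the reaction-diffusion system
\begin{equation}\label{pde}
n_t=n_{xx}-nf(b),\qquad b_t=D[b^kb_x]_x+nf(b),
\end{equation}
where $t\ge0$, $x\in\R$, $D>0$ and $k\ge0$. When $k=0$, it describes a premixed flame with reactant concentration $n$, normalized temperature $b$ and Lewis number $D$ (see \cite{BNS,ZBLM}). The standard reaction rate is the Arrhenius law with an ignition cut-off $\theta\in[0,1)$:
\begin{equation}\label{arr}
f(b)=\begin{cases}\exp\Big(\dfrac{T_a}{T_b}-\dfrac{T_a}{T(b)}\Big),&b>\theta,\\[1mm] 0,&b\le\theta,\end{cases}
\qquad T(b)=T_u+(T_b-T_u)b.
\end{equation}
Here $0\le T_u<T_b$ are the temperatures of the fresh and the burnt gas, $T_a>0$ is the activation temperature, and $T_i=T(\theta)$ is the ignition temperature. When $k>0$ and $f(b)=b$, system \eqref{pde} models a bacterial colony $b$ feeding on a diffusing nutrient $n$; its fronts are computed numerically in \cite{MvS}.

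For $k=0$ and $\theta>0$, planar flames exist for every $D$, and they are unique if $D\ge1$ (see \cite{BNS,Ka}). For $\theta=0$ and $D\ge1$, the admissible speeds form a half-line (see \cite{Ma}, and \cite{AH} for more general reactions). The case $D<1$, which includes lean hydrogen flames, is different. Bonnet \cite{Bo} constructed rates for which uniqueness fails, and uniqueness for nondecreasing rates is listed as an open question in \cite[Section~1]{MBG}. Positive results for $D<1$ concern special rates or asymptotic regimes. Stepwise kinetics of fractional order are treated in \cite{MBG}, and the limit of large activation energy in \cite{BNS,Gl,Je}. For the autocatalytic rate $f(b)=b^m$, $m>1$, with $k=0$, the existence of a minimal speed for all $D$ was proved by Chen, Liu and Qi \cite{CLQ}, after \cite{BN,CQ}. The aim of this paper is to answer the uniqueness question for the Arrhenius law, and to allow degenerate diffusion at the same time.

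With $\xi=x-ct$, a solution $(n,b)=(\eta(\xi),\beta(\xi))$ of \eqref{pde} satisfies
\begin{equation}\label{tw}
\eta''+c\eta'-\eta f(\beta)=0,\qquad \frac{D}{k+1}(\beta^{k+1})''+c\beta'+\eta f(\beta)=0,
\end{equation}
and we impose
\begin{equation}\label{bc}
(\eta,\beta)(-\infty)=(0,1),\qquad (\eta,\beta)(+\infty)=(1,0).
\end{equation}

\begin{definition}[Wavefront]
A \emph{wavefront} with speed $c\in\R$ is a pair of continuous functions $\eta,\beta\colon\R\to[0,1]$ satisfying \eqref{tw} in the sense of distributions, together with \eqref{bc}. Its \emph{edge} is $\xi_0:=\sup\{\xi:\beta(\xi)>0\}$. The wavefront is \emph{sharp} if $\xi_0<+\infty$.
\end{definition}

The following assumption is in force throughout.
\begin{itemize}
\item[(F)] There is $\theta\in[0,1)$ such that $f=0$ on $[0,\theta]$, while $f\in C^2((\theta,1])$ with $f>0$, $f'\ge0$ and $f(1)=1$. If $\theta=0$, then $f(b)/b$ is bounded on $(0,1]$.
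\end{itemize}
A jump at $\theta>0$ is allowed. On $(\theta,1]$ we set
\[g(b):=b^kf(b),\qquad \gamma(b):=\frac{bg'(b)}{g(b)}=k+\frac{bf'(b)}{f(b)},\]
and we consider two alternative conditions.
\begin{itemize}
\item[(A)] $\gamma$ is nonincreasing and, if $\theta=0$, $\gamma(0^+)\in(1,+\infty]$.
\item[(B)] $\theta>0$, $\ln g$ is concave, and $\gamma\ge7$.
\end{itemize}

\begin{theorem}\label{th1}
Assume {\rm(A)} or {\rm(B)}. For every $D>0$ there is $c_*=c_*(D)>0$ with the following properties.
\begin{itemize}
\item[$(i)$] If $\theta>0$, a wavefront with speed $c$ exists if and only if $c=c_*$.
\item[$(ii)$] If $\theta=0$, a wavefront with speed $c$ exists if and only if $c\ge c_*$.
\item[$(iii)$] For each admissible speed the wavefront is unique up to shifts. If $c=c_*$, then $\beta^{k-1}\beta'\to-c_*/D$ as $\xi\to\xi_0^-$, and the wavefront is sharp exactly when $k>0$. If $c>c_*$, then $\xi_0=+\infty$ and $\beta^{k-1}\beta'\to0$ as $\xi\to+\infty$.
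\end{itemize}
\end{theorem}

The bacterial model $f(b)=b$, $k>0$, satisfies (A), so it has exactly one sharp wavefront for every $D$. The rate $b^m$ with $k=0$ and $m>1$ also satisfies (A); in that case $(ii)$ is the result of \cite{CLQ}. The next theorem describes the dependence on $D$.

\begin{theorem}\label{th2}
Assume {\rm(A)} or {\rm(B)}. Then $c_*$ is a continuous and strictly increasing function of $D$. The quotient $c_*/D$ is nonincreasing and has a finite positive limit as $D\to0^+$. Under {\rm(B)}, the quotient $c_*/\sqrt D$, which is the flame speed at fixed thermal diffusivity, is strictly increasing as well.
\end{theorem}

For \eqref{arr} with $k=0$, the function $\ln f$ is concave on $(\theta,1]$, and $\gamma=T_a(T-T_u)/T^2$ increases for $T\le2T_u$ and decreases for $T\ge2T_u$. We thus obtain the following consequence.

\begin{corollary}\label{cor}
Let $k=0$ and let $f$ be given by \eqref{arr}. Theorems~\ref{th1} and~\ref{th2} hold, for all Lewis numbers, in each of the following cases:
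\begin{itemize}
\item[$(a)$] $T_i\ge2T_u$, with arbitrary $T_a>0$;
\item[$(b)$] $T_i>T_u$, and $T_a(T-T_u)\ge7T^2$ both at $T=T_i$ and at $T=T_b$.
\end{itemize}
\end{corollary}

For instance, if $T_u=300$\,K, $T_b=2200$\,K and $T_a=20000$\,K, every ignition temperature in $[350\,\mathrm K,T_b)$ is covered. We do not claim that the constant $7$ is optimal, but some restriction on $T_i$ is necessary.

\begin{theorem}\label{th3}
Let $k=0$ and $0<T_u<T_b$. For every sufficiently large $T_a$ there are $T_i\in(T_u,T_b)$ and $D_0>0$ such that, for $0<D<D_0$, system \eqref{pde} with rate \eqref{arr} has wavefronts with at least three different speeds.
\end{theorem}

Our approach comes from the work of Malaguti and Sovrano \cite{MS} on a doubly degenerate bacterial model. As there, we use the first integral to follow a unique semi-wavefront issuing from $-\infty$, control the quotient $\eta'/\eta$, and pass to a singular first-order problem in which solutions can be compared. In \cite{MS} the comparison is with an auxiliary scalar equation, which gives existence for large speeds. Here we compare two semi-wavefronts of the system itself, and this requires other independent variables: $-\beta^{k-1}\beta'$ under (A), and the reactant flux $\eta'+c\eta$ under (B). The inequalities that make the comparison work come from Pohozaev-type functions. These are adapted from the theory of radial solutions of $\Delta u+K(|x|)u^m=0$ in \cite{KNY,YY}; the monotonicity of $\eta'/\eta$ plays the role that the monotonicity of $rK'/K$ has in \cite{YY}.

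\medskip
Section~\ref{s2} collects the properties of semi-wavefronts, and Section~\ref{s3} contains the two comparison results. Theorems~\ref{th1} and~\ref{th2} are proved in Section~\ref{s4}, and Theorem~\ref{th3} in Section~\ref{s5}.

\section{Preliminary properties}\label{s2}

For $c>0$ we introduce
\begin{equation}\label{scale}
y=\frac{c\xi}{D},\qquad \mu=\frac{D^2}{c^2},\qquad u=\beta,\qquad v=\frac\eta D,\qquad w=-u^k\frac{\dd u}{\dd y},\qquad h=u-w.
\end{equation}
Primes on these functions denote derivatives in $y$. Equations \eqref{tw} become $-h'=\mu vf(u)=v''+Dv'$. We shall see that the resulting first integral equals $1$ on wavefronts, so that
\begin{equation}\label{first}
h'=-\mu vf(u),\qquad v'+Dv=1-h.
\end{equation}
We therefore study, for $u>\theta$, the system
\begin{equation}\label{ode}
u'=-\frac{w}{u^k},\qquad w'=\mu vf(u)-\frac w{u^k},\qquad v'=1-u+w-Dv,
\end{equation}
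with parameters $\mu>0$ and $D\ge0$. The value $D=0$ is included on purpose.

Extend $f$ smoothly beyond $1$, and let $r>0$ be defined by $r(r+D)=\mu$. The equilibrium $(u,w,v)=(1,0,0)$ has eigenvalues $-1$, $-(r+D)$ and $r$. The unstable direction is given by $w=r(1-u)$, $\mu v=(r+1)w$. We call \emph{semi-wavefront} the branch of the unstable manifold on which $v>0$ near the equilibrium, continued as long as $u>\theta$. Its domain is denoted by $(-\infty,\tau)$. By the unstable manifold theorem, it depends continuously on $(\mu,D)$ on compact arcs.

Along the semi-wavefront we use the quantities
\[s=\frac wu,\quad p=\frac{v'}v,\quad P=u^kp,\quad R=\mu vg(u),\quad q=\frac Rw-1,\quad Q=\frac Ru,\]
and the variable $\zeta\in(-\infty,\omega)$ defined by $\dd\zeta=u^{-k}\dd y$. A dot denotes $\dd/\dd\zeta$, and $\gamma$ stands for $\gamma(u)$. Direct computation gives
\begin{gather}
p'=\mu f(u)-Dp-p^2,\qquad \dot u=-w,\qquad \dot w=R-w,\qquad \dot h=-R,\qquad\dot v=Pv,\label{eqp}\\
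\dot s=s(q+s)=Q-s(1-s),\qquad \dot q=(q+1)(P-\gamma s-q),\qquad \dot Q=Q\big(P-(\gamma-1)s\big).\label{eqs}
\end{gather}
At $-\infty$ we have $s\to0$ and $p,q\to r$.

\begin{lemma}\label{elem}
On a left half-line, let $M$ be continuous and nonincreasing, and let $X$ be a $C^1$ function whose derivative has the sign of $M-X$. If $M-X\to0$ at $-\infty$, then $X\ge M$ and $X$ is nonincreasing.
\end{lemma}
\begin{proof}
The function $M-X$ is decreasing wherever it is positive. If it were positive at one point, it would be larger at all earlier points, and it could not tend to $0$.
\end{proof}

\begin{lemma}\label{basic}
Every semi-wavefront satisfies:
\begin{itemize}
\item[$(i)$] $v,v',w>0$, the function $h$ is strictly decreasing, and $u$ decreases from $1$ to $\theta$;
\item[$(ii)$] $p$ and $P$ are nonincreasing, $p(p+D)\ge\mu f(u)$, and $rf(u)\le p\le r$;
\item[$(iii)$] $-1<q\le r$ and $w\le r(1-u)$;
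\item[$(iv)$] $\Delta(\mu,D):=w(\tau^-)-\theta=-h(\tau^-)$ is finite and continuous in $(\mu,D)$.
\end{itemize}
\end{lemma}
\begin{proof}
The functions $v,v',w$ are positive near $-\infty$. They remain so because $(e^{Dy}v')'=\mu e^{Dy}vf(u)$, and because $w'>0$ at any zero of $w$. Suppose $u(\tau^-)>\theta$. Then the equations for $(w,v)$ are linear with bounded coefficients, so $\tau=+\infty$. The equation for $w$ gives $\liminf_{y\to+\infty}w>0$, which contradicts the boundedness of $u$. This proves $(i)$.

For $(ii)$, apply Lemma~\ref{elem} to $p$, with $M$ the positive root of $M(M+D)=\mu f(u)$. This gives the monotonicity, $p\le r$, and $p(p+D)\ge r(r+D)f(u)$. The last two inequalities imply $p\ge rf(u)$.

Since $\dot q\le(q+1)(r-q)$ and $q(-\infty)=r$, we have $q\le r$. Regarding $w$ as a function of $u$, we have $\dd w/\dd u=-q$, and $(iii)$ follows. In particular $w(u)$ is Lipschitz with constant $\max\{1,r\}$. It is also continuous in $(\mu,D)$ for each fixed $u\in(\theta,1)$, and so $(iv)$ holds.
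\end{proof}

By $(i)$, any quantity along the semi-wavefront can be regarded as a function of $u$. We then write $h(u)$, $s(u)$, and so on.

\begin{lemma}\label{shoot}
Let $D>0$. A wavefront with speed $c$ exists if and only if $c>0$ and $\Delta(D^2/c^2,D)=0$. It is then unique up to shifts.
\end{lemma}
\begin{proof}
Let $(\eta,\beta)$ be a wavefront. By \eqref{tw}, both $\eta$ and $\beta^{k+1}$ are $C^1$. The functions $\eta'+c\eta$ and $\frac D{k+1}(\beta^{k+1})'+c\beta$ are respectively nondecreasing and nonincreasing, and their sum is constant. Hence $\eta'$ and $(\beta^{k+1})'$ have limits at $\pm\infty$, which vanish by \eqref{bc}. Thus $\eta'+c\eta$ goes from $0$ to $c$. It follows that $c\ge0$, and $c=0$ would make $\eta$ constant. So $c>0$, and the constant sum equals $c$.

In the variables \eqref{scale}, with $w=-(u^{k+1})'/(k+1)$, we obtain \eqref{first} a.e.\ on $\R$ and $h(+\infty)=0$. On the maximal left half-line where $u>\theta$, the triple $(u,w,v)$ is a nonconstant solution of \eqref{ode} with $v\ge0$ that tends to $(1,0,0)$. It is therefore the semi-wavefront. If $\tau=+\infty$, then $\Delta=0$.

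Let $\tau<+\infty$. We have $w\ge0$ on $\R$. Otherwise $w<0$ on some interval starting at a zero of $w$; there $u$ increases, so $w=u-h$ increases too, which is impossible. Hence $f(u)=0$ on $[\tau,+\infty)$, where $h$ is then constant and equal to $0$. So $\Delta=0$, and for $y\ge\tau$ the profile is determined by
\begin{equation}\label{tail}
u^{k-1}u'=-1\ \text{ until $u$ vanishes},\qquad u=0\ \text{ afterwards},\qquad v'+Dv=1.
\end{equation}

Conversely, let $\Delta=0$. Then $h>0$ and $0<Dv<1$ on $(-\infty,\tau)$. If $\tau=+\infty$, then $u'\le-w\to-\theta$ forces $\theta=0$, and $v'+Dv\to1$ gives $Dv\to1$. If $\tau<+\infty$, extend the solution by \eqref{tail}. Then $u,w,v,v'$ are continuous, so \eqref{tw} holds in the sense of distributions. In both cases we obtain a wavefront.
\end{proof}

\begin{definition}
A semi-wavefront, or its pair of parameters $(\mu,D)$, is \emph{overshooting} if $\Delta>0$, \emph{critical} if $\Delta=0$ and $s(\tau^-)=1$, and \emph{slow} otherwise.
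\end{definition}

Since $h=u(1-s)$ is strictly decreasing, a semi-wavefront is overshooting exactly when $s\ge1$ somewhere. If $\theta>0$, it is slow exactly when $\Delta<0$. If $\theta=0$, then $\Delta\ge0$ always, so slow semi-wavefronts have $\Delta=0$.

We now introduce the first Pohozaev function. Put $G(u)=\int_\theta^ug$ and $\Gamma=ug/G$, and define
\begin{equation}\label{E}
E:=e^\zeta\big(w^2-uw+2\mu vG(u)\big)=e^\zeta uw\Big(s-1+\frac{2(q+1)}{\Gamma}\Big).
\end{equation}
From \eqref{eqp} we get
\begin{equation}\label{dE}
\frac{\dd}{\dd\zeta}\big[e^\zeta(w^2-uw)\big]=e^\zeta(2w-u)R,\qquad\text{hence}\qquad \dot E=e^\zeta\mu vG(u)\,(2+2P-\Gamma).
\end{equation}

\begin{lemma}\label{pohA}
Assume {\rm(A)}. A semi-wavefront is slow if and only if $E<0$ somewhere. If it is not slow, then $\dot s>0$ everywhere. If it is critical and $\theta=0$, then $P\to0$ and $Q\to0$ as $\zeta\to\omega$.
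\end{lemma}
\begin{proof}
Since $\gamma$ is nonincreasing, $ug(u)\ge\int_\theta^u(1+\gamma)g\ge(1+\gamma(u))G(u)$. Thus
\begin{equation}\label{Gam}
\Gamma\ge1+\gamma,\qquad \frac u\Gamma\frac{\dd\Gamma}{\dd u}=1+\gamma-\Gamma\le0.
\end{equation}
So $2+2P-\Gamma$ is nonincreasing in $\zeta$. Note also that $E(-\infty)=0$.

Suppose $E(\zeta_1)<0$. Then $\dot E<0$ at some earlier point, and hence on $[\zeta_1,\omega)$. By \eqref{E},
\[u^2s(1-s)\ge|E(\zeta_1)|\,e^{-\zeta},\qquad \zeta\in[\zeta_1,\omega).\]
Therefore $h>0$ throughout. Moreover $s\to1$ is impossible: the left-hand side would tend to $0$ if $\omega<+\infty$, and would be $o(e^{-\zeta})$ if $\omega=+\infty$. The semi-wavefront is slow.

Suppose now $E\ge0$ everywhere. We have $\dot s>0$ near $-\infty$. At a first zero of $\dot s$ we would have $q=-s$ and $\dot Q=\ddot s\le0$. By \eqref{eqs} this gives $(\gamma-1)s\ge P>0$, so $\Gamma>2$ by \eqref{Gam}. But then $E=e^\zeta uw(q+1)(2/\Gamma-1)<0$. Hence $\dot s>0$ everywhere.

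If the semi-wavefront is not overshooting, $s$ increases to some $\bar s\in(0,1]$. It remains to show that $\bar s=1$, which also gives $\Delta=0$. If $\theta>0$, then $\Gamma\ge u/(u-\theta)\to+\infty$, and the claim follows from $E\ge0$ and $q\le r$. If $\theta=0$, then $\dot u>-u$ gives $\omega=+\infty$. Since $\dot v\le v'<1$, the nonincreasing function $P=\dot v/v$ tends to $0$. Hence $\dot Q/Q\to-(\gamma(0^+)-1)\bar s<0$, and $Q\to0$. Then $\dot s\to-\bar s(1-\bar s)$, which forces $\bar s=1$.
\end{proof}

Under (B) we need the following lower bound instead. Set $\hat P:=u^k(p+D)=u^k(1-h)/v$.

\begin{lemma}\label{pohB}
Assume {\rm(B)}. If a semi-wavefront is not slow, then $\omega<+\infty$ and $2\hat P+4s\ge3$ everywhere.
\end{lemma}
\begin{proof}
We first show that $q<2\hat P$. This holds near $-\infty$. At a first point of equality we have $q\ge2P$, so $P-\gamma s-q\le-P-ks<0$. Therefore
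\[\dot q<q(-P-ks)<2\hat P\Big(-ks+\frac R{1-h}-P\Big)=2\frac{\dd\hat P}{\dd\zeta},\]
which is impossible at such a point.

Since $w(\tau^-)\ge\theta>0$ and $\dot u=-w$, we have $\omega<+\infty$. Consider
\[\tilde E:=e^\zeta\big(w^2-uw+\tfrac14uR\big)=\tfrac14e^\zeta uw\,(q+4s-3).\]
By the first identity in \eqref{dE},
\[\frac{\dd\tilde E}{\dd\zeta}=\tfrac14e^\zeta uR\,\big(P-3-(\gamma-7)s\big).\]
Also $\liminf_{\zeta\to\omega}\tilde E\ge e^\omega w(\tau^-)\Delta\ge0$. If $P(\zeta_1)\ge3$, the assertion at $\zeta_1$ is trivial. If $P(\zeta_1)<3$, then $\tilde E$ is strictly decreasing on $[\zeta_1,\omega)$, so $\tilde E(\zeta_1)>0$. This gives $3<q+4s<2\hat P+4s$ at $\zeta_1$.
\end{proof}

\begin{lemma}\label{open}
Assume either $\theta>0$ or {\rm(A)}. The slow pairs and the overshooting pairs form relatively open subsets of $(0,+\infty)\times[0,+\infty)$. For fixed $D$, the pair $(\mu,D)$ is slow for small $\mu$ and overshooting for large $\mu$. More precisely, if $u_0\in(\theta,1)$, then
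\begin{equation}\label{large}
rg(u_0)\ge\max_{[u_0,1]}\gamma+\frac{u_0}{1-u_0}\qquad\text{implies}\qquad h(u_0)\le0.
\end{equation}
\end{lemma}
\begin{proof}
Openness follows from the continuity of $\Delta$, except for slow pairs when $\theta=0$. For these it follows from Lemma~\ref{pohA}, because $E<0$ is an open condition on a point of the orbit.

If $\theta>0$ and $r\le\theta$, then $\Delta<0$ by Lemma~\ref{basic}~$(iii)$. If $\theta=0$, use \eqref{Gam} to choose $u_0$ with $\Gamma(u_0)>2$. At $u=u_0$, the last factor in \eqref{E} is at most $r/u_0-1+2(r+1)/\Gamma(u_0)$, which is negative for small $r$.

To prove \eqref{large}, suppose $h(u_0)>0$ and put $a=u_0/(1-u_0)$. While $u\ge u_0$ we have $s<1$ and $P\ge rg(u)\ge rg(u_0)$. Hence $\dot q\ge(q+1)(a-q)$. Since $q(-\infty)=r\ge a$, we get $q\ge a$. Thus $w(u_0)\ge a(1-u_0)=u_0$, a contradiction.
\end{proof}

\section{Comparison of semi-wavefronts}\label{s3}

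In this section the subscripts $1$ and $2$ refer to the semi-wavefronts with parameters $(\mu_1,D_1)$ and $(\mu_2,D_2)$.

\subsection{Comparison under condition (A)}

The case $\kappa=1$ of the next result suffices for Theorem~\ref{th1}. The general case is used for Theorem~\ref{th2}.

\begin{proposition}\label{compA}
Assume {\rm(A)}. Let $0<\kappa\le1$, $\kappa^2\mu_2>\mu_1$ and $\kappa D_2\le D_1$. If $(\mu_1,D_1)$ is not slow, then $(\mu_2,D_2)$ is overshooting. Moreover, $\kappa s_2(u)>s_1(u)$ whenever $s_1(u)<1$.
\end{proposition}
\begin{proof}
Put $(\tilde s,\tilde q,\tilde p,\tilde P)=\kappa(s_2,q_2,p_2,P_2)$, and use $y/\kappa$ and $\zeta/\kappa$ as variables along the second orbit. Then
\[\dot u=-\tilde su,\qquad \tilde p'=\kappa^2\mu_2f(u)-\kappa D_2\tilde p-\tilde p^2,\qquad \dot{\tilde s}=\tilde s(\tilde q+\tilde s),\qquad \dot{\tilde q}=(\tilde q+\kappa)(\tilde P-\gamma\tilde s-\tilde q).\]
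At $-\infty$, both $\tilde p$ and $\tilde q$ tend to $\tilde r=\kappa r_2$. Since $\tilde r(\tilde r+\kappa D_2)=\kappa^2\mu_2$, we have $\tilde r>r_1$. We divide the proof into three steps.

\smallskip\noindent\textit{Step 1: if $u_0>\theta$ and $\tilde s(u)\ge s_1(u)$ on $[u_0,1)$, then $\tilde p(u)>p_1(u)$ on $[u_0,1)$.}
The inequality holds near $u=1$. Suppose that there is a largest $u\in[u_0,1)$ where equality holds. There $\tilde p'>p_1'$ by the assumptions on the parameters, and $p_1'\le0$ by Lemma~\ref{basic}. Hence
\[-\frac{\dd\tilde p}{\dd u}=u^{k-1}\frac{\tilde p'}{\tilde s}>u^{k-1}\frac{p_1'}{\tilde s}\ge u^{k-1}\frac{p_1'}{s_1}=-\frac{\dd p_1}{\dd u}.\]
So $\tilde p<p_1$ for slightly larger $u$, a contradiction.

\smallskip\noindent\textit{Step 2: comparison at equal slopes.}
By Lemma~\ref{pohA}, $\sigma=s_1\in(0,1)$ can serve as the independent variable along the first orbit. We write $U_1(\sigma)$ for the corresponding value of $u$. Likewise, $\sigma=\tilde s$ parametrizes an initial arc of the second orbit, on which we write $u=\tilde U(\sigma)$. With $M_1=P_1-\gamma(U_1)\sigma$ and $\tilde M=\tilde P-\gamma(\tilde U)\sigma$, we have
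\begin{equation}\label{sysA}
\begin{aligned}
\frac{\dd\ln U_1}{\dd\sigma}&=-\frac1{q_1+\sigma},&\qquad \frac{\dd q_1}{\dd\sigma}&=\frac{(q_1+1)(M_1-q_1)}{\sigma(q_1+\sigma)},\\
\frac{\dd\ln\tilde U}{\dd\sigma}&=-\frac1{\tilde q+\sigma},& \frac{\dd\tilde q}{\dd\sigma}&=\frac{(\tilde q+\kappa)(\tilde M-\tilde q)}{\sigma(\tilde q+\sigma)}.
\end{aligned}
\end{equation}
Here $q_1+\sigma>0$. The function $M_1$ is nonincreasing along the orbit, so Lemma~\ref{elem} gives $M_1\le q_1$.

Let $\bar\sigma\in(0,1]$ be maximal such that the second parametrization exists on $(0,\bar\sigma)$ and $\tilde q>q_1$ there. On this interval $\tilde U/U_1$ increases strictly from $1$. As $s_1$ is a decreasing function of $u$, it follows that $\tilde s(u)>s_1(u)$ for $u>\tilde U(\bar\sigma^-)$. Step~1, the monotonicity of $P_1$ and (A) now give
\begin{equation}\label{order}
\tilde P(\tilde U)>P_1(\tilde U)\ge P_1(U_1),\qquad\gamma(\tilde U)\le\gamma(U_1),
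\end{equation}
for $\sigma\in(0,\bar\sigma)$.

Suppose $\bar\sigma<1$. Then $\tilde U(\bar\sigma^-)>U_1(\bar\sigma)>\theta$, so the second orbit attains $\tilde s=\bar\sigma$. At that point $\tilde q+\bar\sigma\ge q_1+\bar\sigma>0$, so the parametrization extends further. By maximality, $\tilde q=q_1$ at $\bar\sigma$. Step~1 shows that \eqref{order} holds at $\bar\sigma$ too, and hence $\tilde M>M_1$. Since $0<\tilde q+\kappa\le q_1+1$ and $M_1\le q_1$,
\[(\tilde q+\kappa)(\tilde M-\tilde q)>(\tilde q+\kappa)(M_1-q_1)\ge(q_1+1)(M_1-q_1).\]
By \eqref{sysA}, $\tilde q-q_1$ has a positive derivative at its first zero, which is impossible. Thus $\bar\sigma=1$.

\smallskip\noindent\textit{Step 3: conclusion.}
If $\kappa<1$, then $s_2=\tilde s/\kappa$ exceeds $1$. If $\kappa=1$ and $\tilde U(1^-)>\theta$, then $s_2$ attains $1$. In both cases the second orbit is overshooting.

It remains to exclude the case $\kappa=1$, $\tilde U(1^-)=\theta$. Since $\tilde U/U_1$ increases from $1$, this case requires $\theta=0$ and $U_1(1^-)=0$. Both orbits are then critical. Write $U_2=\tilde U$. On $(0,1)$ we have $Q_2>Q_1$, because $Q=\sigma(q+1)$, and
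\[\frac{\dd Q_j}{\dd\sigma}=-\frac{Q_j}{Q_j-\sigma(1-\sigma)}\,a_j,\qquad a_j:=(\gamma(U_j)-1)\sigma-P_j.\]
The fraction is positive and decreasing in $Q_j$. By \eqref{order}, $a_2<a_1$. By Lemma~\ref{pohA} and (A), $a_1>0$ near $\sigma=1$. Therefore the positive function $Q_2-Q_1$ is increasing near $\sigma=1$. This contradicts $Q_2\to0$.

Finally, $s_2$ is decreasing in $u$ by Lemma~\ref{pohA}. For $u=U_1(\sigma)<\tilde U(\sigma)$ this gives $\kappa s_2(u)>\sigma=s_1(u)$.
\end{proof}

\subsection{Comparison under condition (B)}

\begin{proposition}\label{compB}
Assume {\rm(B)}. Let $\mu_2>\mu_1$ and $\mu_2D_1\ge\mu_1D_2$. If $(\mu_1,D_1)$ is not slow, then $(\mu_2,D_2)$ is overshooting.
\end{proposition}
\begin{proof}
We take $H=1-h$ as the independent variable; it satisfies $\dot H=R>0$. Along the first orbit it takes every value in $(0,1)$. Write $u=U(H)$ and set
\[V=\mu v\,g(U)^{3/4},\qquad Y=\int_\theta^Ug^{1/4}.\]
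Then $w=H-1+U$ and $R=Vg(U)^{1/4}$. From \eqref{eqp},
\[\frac{\dd Y_j}{\dd H}=-\frac{w_j}{V_j},\qquad\frac{\dd V_j}{\dd H}=\Psi_j(H,U_j,V_j),\]
where
\[\Psi_j(H,u,V):=g(u)^{-1/4}\Big[u^k\Big(\frac{\mu_jHg(u)^{3/4}}{V}-D_j\Big)-\frac34(H-1+u)\frac{g'(u)}{g(u)}\Big].\]
As $H\to0^+$, we have $(1-U_j)/H\to1/(1+r_j)$ and $V_j/H\to r_j$. Moreover $r_2>r_1$, because
\[r_1(r_1+D_2)<\frac{\mu_2}{\mu_1}\,r_1(r_1+D_1)=\mu_2.\]
Hence there is a maximal $\bar H\in(0,1]$ such that both orbits are defined on $(0,\bar H)$ and satisfy $U_2>U_1$ and $V_2>V_1$ there.

\smallskip\noindent\textit{Step 1: $U_2(\bar H^-)>U_1(\bar H^-)$.}
On $(0,\bar H)$, since $g$ is nondecreasing,
\[\frac{\dd(Y_2-Y_1)}{\dd H}\ge-\frac{U_2-U_1}{V_2}\ge-\frac{Y_2-Y_1}{V_1g(U_1)^{1/4}}=-(Y_2-Y_1)\frac{\dd\zeta_1}{\dd H}.\]
So $e^{\zeta_1}(Y_2-Y_1)$ is positive and nondecreasing. As $\zeta_1$ is bounded above by Lemma~\ref{pohB}, the claim follows. In particular $U_2(\bar H^-)>\theta$, so the second orbit attains $H=\bar H$. If $\bar H=1$, it is overshooting.

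\smallskip\noindent\textit{Step 2: $\bar H=1$.}
Suppose $\bar H<1$. By Step~1 and maximality, $V_2=V_1=:V$ at $\bar H$. Keep $\bar H$ and $V$ fixed, and for $u\in[U_1,U_2]$ define
\[\hat P(u)=\frac{\mu_1\bar Hu^kg(u)^{3/4}}{V},\qquad P(u)=\hat P(u)-D_1u^k,\qquad s(u)=1-\frac{1-\bar H}u.\]
At $u=U_1$ these are the values of $\hat P$, $P$, $s$ on the first orbit. The functions $\hat P(u)$, $u^{-k}P(u)$ and $s(u)$ are nondecreasing. Hence, on all of $[U_1,U_2]$, we have $0<P\le\hat P$, $s>0$ and, by Lemma~\ref{pohB}, $2\hat P+4s\ge3$. Differentiating and using (B), we find
\begin{align*}
ug^{1/4}\,\partial_u\Psi_1&=kP+\tfrac34\gamma\hat P-\tfrac14\gamma P-\tfrac34\gamma+\tfrac3{16}\gamma^2s-\tfrac34u^2s\,(\ln g)''\\
&\ge\frac\gamma4\Big(2\hat P+\frac{21}4s-3\Big)\ge0.
\end{align*}
Thus $\Psi_1(\bar H,U_2,V)\ge\Psi_1(\bar H,U_1,V)$. With $X=\bar Hg(U_2)^{3/4}/V$, we also have
\[\mu_2X-D_2\ge\frac{\mu_2}{\mu_1}(\mu_1X-D_1)>\mu_1X-D_1,\]
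since $\mu_1X-D_1=U_2^{-k}P(U_2)>0$. Therefore $\Psi_2(\bar H,U_2,V)>\Psi_1(\bar H,U_1,V)$. So $V_2-V_1$ has a positive derivative at its first zero, which is impossible.
\end{proof}

\section{Existence and uniqueness of wavefronts}\label{s4}

\begin{proposition}\label{thr}
Assume {\rm(A)} or {\rm(B)}. There is a continuous nondecreasing function $\mu_*\colon[0,+\infty)\to(0,+\infty)$ such that $(\mu,D)$ is slow for $\mu<\mu_*(D)$, critical for $\mu=\mu_*(D)$, and overshooting for $\mu>\mu_*(D)$.
\end{proposition}
\begin{proof}
Fix $D\ge0$. By Lemma~\ref{open}, the slow and the overshooting values of $\mu$ form disjoint nonempty open subsets of $(0,+\infty)$. Hence some value $\mu_*(D)$ is critical. By Proposition~\ref{compA} with $\kappa=1$, or by Proposition~\ref{compB}, all larger values are overshooting. All smaller values are slow, since otherwise $\mu_*(D)$ would be overshooting.

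The same propositions show that $(\mu,D_2)$ is overshooting if $D_2\le D_1$ and $\mu>\mu_*(D_1)$. So $\mu_*(D_2)\le\mu_*(D_1)$. Continuity follows from the openness stated in Lemma~\ref{open}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Set $c_*=D/\sqrt{\mu_*(D)}$. By Proposition~\ref{thr}, $\Delta(\mu,D)=0$ exactly for $\mu=\mu_*$ if $\theta>0$, and exactly for $\mu\le\mu_*$ if $\theta=0$. Lemma~\ref{shoot} gives $(i)$, $(ii)$ and uniqueness.

By \eqref{scale}, $\beta^{k-1}\beta'=-(c/D)s$. If $c=c_*$, then $s\to1$ at the edge, by criticality and \eqref{tail}. For $k=0$, the derivative of $\ln\beta$ is bounded, so $\xi_0=+\infty$. For $k>0$, we have $(\beta^k)'\to-kc_*/D<0$, so $\xi_0<+\infty$.

Let $c>c_*$, so that $\theta=0$ and the semi-wavefront is slow. Since $s<1$, we have $\omega=+\infty$. Since $Dv<1$ and $\gamma(0^+)>1$, we have $Q=\mu vg(u)/u\to0$. By \eqref{eqs}, for each $\varepsilon\in(0,1/2)$ and all large $\zeta$,
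\[\dot s\le-\tfrac12\varepsilon(1-\varepsilon)\qquad\text{whenever }s\in[\varepsilon,1-\varepsilon].\]
As $s$ does not tend to $1$, it must tend to $0$. Thus $h\ge u/2$ near $\tau$, and (F) gives $h'=-\mu vf(u)\ge-Ch$ there, for some constant $C$. Since $h>0$ and $h(\tau^-)=0$, we conclude that $\tau=+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
We have $c_*/D=\mu_*(D)^{-1/2}$. So the continuity, the monotonicity of this quotient and its limit $\mu_*(0)^{-1/2}$ follow from Proposition~\ref{thr}. Now let $0<D_1<D_2$ and $\mu_1=\mu_*(D_1)$.

Under (B), Proposition~\ref{compB} shows that $(\mu_1D_2/D_1,D_2)$ is overshooting. Hence $\mu_*(D_2)/D_2<\mu_*(D_1)/D_1$. So $c_*/\sqrt D=\sqrt{D/\mu_*}$ is strictly increasing, and therefore so is $c_*$.

Under (A), put $\kappa=D_1/D_2$ and fix $u$ with $\kappa<s_1(u)<1$. Proposition~\ref{compA} gives $s_2(u)>s_1(u)/\kappa$ for every $\mu_2>\mu_1/\kappa^2$. By continuous dependence, $s_2(u)\ge s_1(u)/\kappa>1$ also for $\mu_2=\mu_1/\kappa^2$. Thus $\mu_*(D_2)<\mu_*(D_1)D_2^2/D_1^2$, that is, $c_*(D_2)>c_*(D_1)$.
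\end{proof}

\section{Multiple Arrhenius flames}\label{s5}

We show that $\Delta(\cdot,0)$ changes sign at least three times, and then perturb in $D$.

\begin{proof}[Proof of Theorem~\ref{th3}]
For $u>\theta$, write \eqref{arr} as $f(u)=e^{-\Lambda\Phi(u)}$, where
\[\Lambda=T_a\Big(\frac1{T_u}-\frac1{T_b}\Big),\qquad\Phi(u)=\frac{1/T(u)-1/T_b}{1/T_u-1/T_b}.\]
The function $\Phi$ is smooth, does not depend on $T_a$, and decreases strictly from $\Phi(0)=1$ to $\Phi(1)=0$. We set
\[\varepsilon=e^{-\Lambda},\qquad\theta=\varepsilon^{0.7},\qquad u_j=\Phi^{-1}(j/10),\quad j=1,\dots,9.\]
Below, $\Lambda$ is large and $C$ denotes positive constants independent of $\Lambda$. In particular $\theta<u_9$, $f(u_j)=\varepsilon^{j/10}$, and $f\ge\varepsilon$ on $(\theta,1]$.

Take $D=0$, so that $\mu=r^2$ and $v'=1-h$. By Lemma~\ref{basic}~$(ii)$, $p\ge r\sqrt{f(u)}$. Hence
\begin{equation}\label{est}
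v\le\frac1{r\sqrt{f(u)}}\quad\text{and}\quad R\le r\sqrt{f(u)}\qquad\text{wherever }h\ge0.
\end{equation}
We shall also use $\dd w/\dd u=1-R/w$ and $\dd h/\dd u=R/w$.

\smallskip\noindent\textit{Step 1: for $\mu=1$ we have $h(u_9)\ge u_9/2$ and $\Delta>0$.}
As long as $h\ge0$, estimate \eqref{est} gives
\[w^2\le2\int_0^1e^{-\Lambda\Phi/2}\,\dd u=o(1)\qquad\text{as }\Lambda\to+\infty.\]
Since $h=u-w$, the first assertion follows.

Suppose $\Delta\le0$, so that $h\ge0$ throughout. For $u\le u_7$ we have $R\le\varepsilon^{0.35}$, and so $\dd w/\dd u\ge1/2$ wherever $w\ge2\varepsilon^{0.35}$. As $w(u_7)=o(1)$, it follows that $w\le2\varepsilon^{0.35}$ for all $u\le u_8$. The passage from $u_8$ to $u_9$, and the one from $u_9$ to $\theta$, thus each take a $y$-interval of length at least $\varepsilon^{-0.35}/C$. During the first one, $v'=1-u+w\ge1-u_8$. During the second one we therefore have $v\ge\varepsilon^{-0.35}/C$ and $R\ge\varepsilon^{0.65}/C$. From $w'=R-w$ we obtain $w(\tau^-)\ge\varepsilon^{0.65}/C>\theta$, a contradiction.

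\smallskip\noindent\textit{Step 2: there is $\mu>1$ with $\Delta<0$.}
Apply \eqref{large} with $u_0=1-1/\Lambda$. Since $f(u_0)\ge1/C$ and $\gamma\le C\Lambda$, we get $h(u_9)<0$ for $r=C_1\Lambda$, with $C_1$ independent of $\Lambda$. By Step~1 and continuity, there is $r\in(1,C_1\Lambda)$ such that $h(u_9)=\theta/2$. Fix this $r$.

On $[u_9,u_1]$ we have $h>0$, and \eqref{est} gives $R\le C\Lambda\varepsilon^{0.05}$. As $u$ increases from $u_9$, and as long as $h\le u_9/2$, we have $w\ge u_9/2$ and $\dd h/\dd u\le C\Lambda\varepsilon^{0.05}=o(1)$. Hence $h\le u_9/2$ on all of $[u_9,u_1]$. On $(\theta,u_9]$ we have $h\le\theta/2$. So $w\ge u/2$ on $(\theta,u_1]$, and the passage from $u_1$ to $\theta$ takes a $y$-interval of length at most $2\ln(1/\theta)\le2\Lambda$.

By \eqref{est}, $v(u_1)\le\varepsilon^{-0.05}$, and $v'\le1$ while $h\ge0$. Therefore, for $u\le u_9$ and as long as $h\ge0$,
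\[-h'=r^2vf(u)\le C\Lambda^2(\varepsilon^{-0.05}+2\Lambda)\,\varepsilon^{0.9}.\]
The total decrease of $h$ beyond $u_9$ is then at most $C\Lambda^3\varepsilon^{0.85}<\theta/4$. Thus $h(\tau^-)\ge\theta/4$, and $\Delta<0$.

\smallskip\noindent\textit{Step 3: conclusion.}
By Lemma~\ref{open} and Steps~1 and~2, there are four increasing values of $\mu$ at which $\Delta(\cdot,0)$ has the signs $-,+,-,+$. By Lemma~\ref{basic}~$(iv)$, these signs persist for $0<D<D_0$, with $D_0$ small. For such $D$, the function $\Delta(\cdot,D)$ has at least three zeros. Lemma~\ref{shoot} turns them into wavefronts with three different speeds.
\end{proof}

\end{document}
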